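\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thmneg}}
\newtheorem*{introB}{Corollary \ref{cormain}}
\newtheorem*{introC}{Theorem \ref{thmnonneg}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\UConf}{\mathsf{UConf}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\textbf{\large Dehn Twists in Linear Representations and CAT(0) Actions\\[0.5ex]
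of Surface Braid Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the compact surfaces for which the Dehn twists in the surface braid
groups are quasi-unipotent in every linear representation and have translation
length zero in every action on a CAT(0) space. Apart from finite braid groups,
this happens exactly when capping off the boundary gives a closed surface of
negative Euler characteristic. For these surfaces, orientable or not, we conclude
that the braid groups on at least two strands are not CAT(0) groups, are not linear
over any field of positive characteristic, and do not embed in a compact Lie group.
As a further application, all their homomorphisms to Artin braid groups have
abelian image.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The braid group $B_n(\Sigma)$ of a surface $\Sigma$ records the motions of $n$
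distinct points in $\Sigma$. For the disk, one obtains Artin's braid group $B_n$.
It is linear by the theorem of Bigelow and Krammer \cite{bigelow,krammer}, and
even a subgroup of a unitary group by a result of Budney \cite{budney}. Linearity
carries over to the braid groups of the sphere and the projective plane, see
\cite{bb,gg}. Once the surface has handles, much less is known. Homological
representations modelled on those for the disk were built by An-Ko \cite{anko}, but
their coefficient rings are non-commutative, and there are obstructions to
extending the Lawrence-Krammer-Bigelow representation directly \cite{anko,bgg}.
One would therefore like to know over which fields $B_n(\Sigma)$ can be linear, and
whether it can be unitary. A closely related geometric question is whether it acts
properly by semisimple isometries on a CAT(0) space.

For mapping class groups, the known restrictions of this kind come from Dehn twists.
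In genus at least three, a Dehn twist has translation length zero in every action
on a complete CAT(0) space. This is a theorem of Bridson \cite{bridson} that builds
on the work of Kapovich-Leeb \cite{kl}. It is also quasi-unipotent in every linear
representation, which excludes faithful representations in compact Lie groups
(Aramayona-Souto \cite{as}) and in positive characteristic (Button \cite{button}).
The common reason is that the Dehn twist has finite order in the abelianization of
its centralizer.

The same reasoning applies to the braid groups of a \emph{closed} surface of negative
Euler characteristic. Moving a disk with several strands around the surface gives a
map from the fundamental group of the frame bundle to the braid group. The fiber is
sent to the Dehn twist about the boundary of the disk, and it is torsion in homology
because the Euler class is non-zero. As soon as $\Sigma$ has a boundary component,
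however, the Euler class vanishes and this argument gives nothing. The pure braid
groups are then iterated semidirect products of free groups, as they are for the
disk, and one might expect them to behave like Artin's groups.

The purpose of this article is to show that they do not. Throughout, a surface is
compact and connected, but it may have boundary and need not be orientable. We
write $\hS$ for the closed surface obtained by gluing a disk to each boundary
component of $\Sigma$. By a \emph{Dehn twist in $B_n(\Sigma)$} we mean the full
twist of the strands lying in an embedded disk.

\begin{introA}
Let $\Sigma$ be a surface with $\chi(\hS)<0$, let $G\subset B_n(\Sigma)$ be a
subgroup of finite index, and let $t\in G$ be a power of a Dehn twist.
\begin{enumerate}
\item[(i)] In every isometric action of $G$ on a CAT(0) space, $t$ has translation
length zero.
\item[(ii)] In every finite-dimensional representation of $G$ over any field, all
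eigenvalues of $t$ are roots of unity.
\end{enumerate}
\end{introA}

For these surfaces, this answers the questions about positive characteristic,
unitarity and non-positive curvature:

\begin{introB}
Let $\chi(\hS)<0$ and $n\ge 2$. Then no finite index subgroup of $B_n(\Sigma)$ is
linear over a field of positive characteristic, embeds in a compact Lie group, or
acts properly by semisimple isometries on a CAT(0) space. In particular,
$B_n(\Sigma)$ is not virtually a CAT(0) group.
\end{introB}

The condition $\chi(\hS)<0$ means that $\Sigma$ is orientable of genus at least two
or non-orientable of genus at least three. In Theorem~\ref{thmneg} it cannot be
weakened:

\begin{introC}
Let $\chi(\hS)\ge0$ and $n\ge2$, and suppose that $B_n(\Sigma)$ is infinite. Every
Dehn twist on two strands then lies in a finite index subgroup of $B_n(\Sigma)$
which has a homomorphism to a free group that does not kill this twist.
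\end{introC}

To prove Theorem~\ref{thmneg}, we attach to an action or a representation a
symmetric pairing between commuting elements. Pairing with a Dehn twist gives a
cohomology class on the frame bundle of $\Sigma$. The new step is to show that this
class vanishes on all non-separating two-sided simple closed curves, and therefore
extends over the missing disks. It uses the symmetry of the pairing to move to the
centralizer of a different element, in which two relevant braids have the same
length because they are conjugate in $B_n(\Sigma)$. Comparing the lengths of
conjugate elements within abelian subgroups is an idea of Gersten \cite{gersten}.
The determinants on eigenspaces that we use for representations are familiar from
Vafa's theorem \cite{vafa} and from \cite{button}.

Further consequences are collected in the last section. Corollary~\ref{corhom}
describes the homomorphisms to torsion-free CAT(0) groups and to Artin braid groups,
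and Corollary~\ref{corhomology} concerns the first homology of finite index
subgroups. We do not decide whether $B_n(\Sigma)$ is linear in characteristic zero.
Remark~\ref{remlinear} explains what our result demands of a faithful
representation.

\section{Surface braid groups and the pushing of disks}\label{secpush}

This section fixes notation and proves the one topological fact that we need. We
write $\Conf_n(\Sigma)$ and $\UConf_n(\Sigma)$ for the spaces of ordered and
unordered configurations of $n$ distinct points in the interior of $\Sigma$. Their
fundamental groups are the pure braid group $P_n(\Sigma)$ and the braid group
$B_n(\Sigma)$. Unless $\Sigma$ is the sphere or the projective plane, these spaces
are aspherical manifolds \cite{fn}, so that $B_n(\Sigma)$ is torsion-free.

Let $\Delta$ be an embedded disk in the interior of $\Sigma$ that contains exactly
$k\ge1$ points of the base configuration, none of them on $\partial\Delta$. Rotating
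$\Delta$ once defines a braid $T_\Delta\in P_n(\Sigma)$, which we call a \emph{Dehn
twist on $k$ strands}. It is trivial for $k=1$.

Let $\Sigma_0$ be obtained from $\Sigma$ by deleting small open disks, disjoint from
$\Delta$, around the other $n-k$ points. Capping off $\Sigma_0$ gives $\hS$ again.
Denote by $E$ the component of the inclusion in the space of smooth embeddings of
$\Delta$ into the interior of $\Sigma_0$. There is a map
\[
E\times \Conf_k(\Delta)\longrightarrow \UConf_n(\Sigma)
\]
that applies the embedding to the $k$ points and adds the $n-k$ remaining ones. It
induces homomorphisms
\begin{equation}\label{eqpush}
\push:\pi_1(E)\longrightarrow B_n(\Sigma)\qquad\text{and}\qquad
P_k(\Delta)\longrightarrow B_n(\Sigma)
\end{equation}
whose images commute. The loop $\rho\in\pi_1(E)$ that rotates $\Delta$ once satisfies
$\push(\rho)=T_\Delta$.

Taking the derivative at the center of $\Delta$ is a homotopy equivalence from $E$ to
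a component $M$ of the frame bundle of $\Sigma_0$. After orthonormalization, $M$ is
the unit tangent bundle of $\Sigma_0$ if $\Sigma_0$ is orientable, and that of its
orientation cover otherwise. The loop $\rho$ corresponds to the fiber.

Identify $\Delta$ with the unit disk in the open annulus $A=\C/10\Z$. An embedding
$e$ of $A$ into the interior of $\Sigma_0$ with $e|_\Delta\in E$ gives a free loop
\[
\gamma_e:\R/10\Z\longrightarrow E\ ,\qquad s\longmapsto e(s+\,\cdot\,)|_\Delta\ .
\]
In $M$, this is the core curve $e(\R/10\Z)$ with its coordinate frame. We call
$\gamma_e$ \emph{non-separating} if the complement of the core curve in $\Sigma_0$
is connected.

\begin{lemma}\label{lemframe}
Suppose that $\chi(\hS)<0$. A homomorphism $\psi:\pi_1(E)\to\R$ that vanishes on all
non-separating loops $\gamma_e$ also vanishes on $\rho$.
\end{lemma}

\begin{proof}
We regard $\psi$ as a homomorphism on $H_1(M;\Z)$. Let $\widehat M$ be the component
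of the orthonormal frame bundle of $\hS$ that contains $M$. It is obtained from $M$
by gluing in solid tori: one over each capping disk in the orientable case, and two
in the non-orientable case. Hence $H_1(\widehat M;\Z)$ is the quotient of
$H_1(M;\Z)$ by the meridians of these solid tori.

Consider such a solid torus $V$, lying over a capping disk $K$. Since $\chi(\hS)<0$,
the surface $\hS$ has a torus as a connected summand, and therefore contains a
non-separating two-sided simple closed curve. After an isotopy, an annular
neighborhood $N$ of this curve contains $K$ in its interior and misses the other
capping disks. Product coordinates on $N$ give a section $f$ of the frame bundle over
$N$. Reversing the transverse coordinate if necessary, we have $f(K)\subset V$. Then
$f(\partial K)$ is a meridian of $V$. The restriction of $f$ to
$N\setminus\operatorname{int}K$ shows that this meridian is homologous in $M$, up to
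sign, to the difference of the two boundary circles of $N$ with their coordinate
frames. Both are loops of the form $\gamma_e$, and both are non-separating. So
$\psi$ vanishes on the meridian.

It follows that $\psi$ factors through $H_1(\widehat M;\Z)$. But $\widehat M$ is the
unit tangent bundle of a closed orientable surface of non-zero Euler characteristic,
so that its fiber is a torsion class.
\end{proof}

\section{The pairing between commuting elements}\label{secpairing}

Actions on CAT(0) spaces and linear representations will enter the argument only
through the following structure.

\begin{definition}\label{defpairing}
A \emph{pairing} on a group $G$ assigns a real number $\pair gh$ to each pair of
commuting elements $g,h\in G$ in such a way that
\begin{enumerate}
\item[(P1)] $\pair gh=\pair hg$ and $\pair gg\ge0$,
\item[(P2)] $\pair{fgf^{-1}}{fhf^{-1}}=\pair gh$ for all $f\in G$,
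\item[(P3)] for every $g$, the map $h\mapsto\pair gh$ is a homomorphism from the
centralizer of $g$ to $\R$.
\end{enumerate}
\end{definition}

On every abelian subgroup, a pairing is a positive semidefinite symmetric bilinear
form. In particular,
\begin{equation}\label{eqnull}
\pair gg=0\quad\Longrightarrow\quad \pair gh=0\ \text{ for all $h$ commuting with $g$.}
\end{equation}
Note that (P3) asks for more than bilinearity, because the centralizer need not be
abelian.

For an isometry $g$ of a metric space, we denote by
$\tau(g)=\lim_{N\to\infty}d(p,g^Np)/N$ its translation length. It does not depend on
the point $p$, is invariant under conjugation, and satisfies $\tau(g^m)=|m|\tau(g)$.
For semisimple isometries, the next statement follows from the splitting of minimal
sets \cite[II.6.8]{bh}, and homomorphisms on centralizers of parabolic isometries
are used in \cite{bridson}. We give a direct proof that covers all isometries.

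\begin{proposition}\label{propcat}
If $G$ acts by isometries on a CAT(0) space $X$, then
\[
\pair gh=\tfrac12\left(\tau(gh)^2-\tau(g)^2-\tau(h)^2\right)
\]
is a pairing on $G$, and $\pair gg=\tau(g)^2$.
\end{proposition}

\begin{proof}
Only (P3) requires an argument. We use the quadrilateral inequality, which holds for
any four points of a CAT(0) space (see e.g.\ \cite{bn}):
\begin{equation}\label{eqquad}
\left|d(x,w)^2+d(y,z)^2-d(x,z)^2-d(y,w)^2\right|\le 2\,d(x,y)\,d(z,w)\ .
\end{equation}
Fix $p\in X$ and set $|g|=d(p,gp)$.

We first treat abelian subgroups. For commuting $g$ and $h$, apply \eqref{eqquad} to
$(x,y,z,w)=(p,g^Np,h^Np,g^Nh^Np)$, divide by $N^2$ and let $N\to\infty$. This gives
\[
\tau(gh)^2+\tau(gh^{-1})^2\le2\tau(g)^2+2\tau(h)^2\ .
\]
The same inequality for the elements $gh$ and $gh^{-1}$ is the reverse inequality.
Thus $\tau^2$ satisfies the parallelogram law, and its polarization is bilinear on
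every abelian subgroup.

For $h$ in the centralizer of $g$, put $\beta_g(h)=|gh|^2-|g|^2$. If $h$ and $h'$
both commute with $g$, then \eqref{eqquad} for $(x,y,z,w)=(p,hp,ghp,ghh'p)$ reads
\begin{equation}\label{eqdefect}
\left|\beta_g(hh')-\beta_g(h)-\beta_g(h')\right|\le2\,|h|\,|h'|\ .
\end{equation}
The right hand side does not depend on $g$. By induction,
$|\beta_g(h^N)-N\beta_g(h)|\le N^2|h|^2$. We apply this with $g^{mN}$ in place of
$g$, where $m\ge1$ is fixed. By the abelian case,
\[
\lim_{N\to\infty}\frac{\beta_{g^{mN}}(h^N)}{N^2}
=\tau(g^mh)^2-\tau(g^m)^2=2m\pair gh+\tau(h)^2\ .
\]
Since $\tau(h)\le|h|$, we obtain
\[
\limsup_{N\to\infty}\left|\frac{\beta_{g^{mN}}(h)}{2mN}-\pair gh\right|
\le\frac{|h|^2}{m}\ .
\]
Using this for $h$, $h'$ and $hh'$, together with \eqref{eqdefect} for $g^{mN}$,
we find
\[
\left|\pair g{hh'}-\pair gh-\pair g{h'}\right|\le\frac{|h|^2+|h'|^2+|hh'|^2}{m}\ .
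\]
Letting $m\to\infty$ proves (P3).
\end{proof}

Now let $F$ be an algebraically closed field with an absolute value $|\cdot|$, and
let $V$ be a finite-dimensional representation of $G$ over $F$. Commuting elements
$g$ and $h$ can be made triangular simultaneously, with diagonal entries
$\lambda_i$ and $\mu_i$.

\begin{proposition}\label{proplin}
The formula $\pair gh=\sum_i\log|\lambda_i|\,\log|\mu_i|$ defines a pairing on $G$.
\end{proposition}

\begin{proof}
The centralizer of $g$ preserves each generalized eigenspace $V_\lambda$ of $g$, and
\[
\pair gh=\sum_\lambda\log|\lambda|\,\log\left|\det(h|_{V_\lambda})\right|\ .
\]
This shows that $\pair gh$ is well defined and satisfies (P3). The conditions (P1)
and (P2) are immediate from the first formula.
\end{proof}

\section{Dehn twists in negative Euler characteristic}\label{secneg}

In this section we prove the main result:

\begin{theorem}\label{thmneg}
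Let $\Sigma$ be a surface with $\chi(\hS)<0$, let $G\subset B_n(\Sigma)$ be a
subgroup of finite index, and let $t\in G$ be a power of a Dehn twist.
\begin{enumerate}
\item[(i)] In every isometric action of $G$ on a CAT(0) space, $t$ has translation
length zero.
\item[(ii)] In every finite-dimensional representation of $G$ over any field, all
eigenvalues of $t$ are roots of unity.
\end{enumerate}
\end{theorem}

Both parts will follow from one statement about pairings.

\begin{theorem}\label{thmpairing}
If $\chi(\hS)<0$, then $\pair TT=0$ for every pairing on $B_n(\Sigma)$ and every
Dehn twist $T\in B_n(\Sigma)$.
\end{theorem}

To prepare the proof, fix a pairing on $B_n(\Sigma)$ and a disk $\Delta$ with
$k\ge2$ strands, and keep the notation of Section~\ref{secpush}. Single out one of
the $k$ points, call it $z_0$, and let $Q$ be the set of the other $k-1$. We choose
the identification of $\Delta$ with the unit disk so that $Q$ lies in the interior
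of the disk $\Delta'$ of radius $1/2$ and $z_0$ lies outside $\Delta'$. Let
$c\in P_k(\Delta)$ be the braid in which $z_0$ runs once around $\Delta'$. The three
braids $c$, $T_{\Delta'}$ and $T_\Delta$ commute, and
\begin{equation}\label{eqtwist}
T_\Delta=c\,T_{\Delta'}\ .
\end{equation}
Since the two images in \eqref{eqpush} commute, (P3) provides a homomorphism
\[
\psi:\pi_1(E)\longrightarrow\R\ ,\qquad \psi(\gamma)=\pair c{\push(\gamma)}\ .
\]

\begin{lemma}\label{lemkey}
The homomorphism $\psi$ vanishes on every non-separating loop $\gamma_e$.
\end{lemma}

\begin{proof}
The value of $\psi$ depends only on the free homotopy class. Since $e|_\Delta$ lies
in the component $E$ of the inclusion, isotopy extension lets us assume that
$e|_\Delta$ is the inclusion. We then identify $A=\C/10\Z$ with its image under $e$.
The $n-k$ points outside $\Sigma_0$ never move, and we omit them from the notation.

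Consider the map
\[
A\times(A\setminus\Delta')\longrightarrow\UConf_n(\Sigma)\ ,\qquad
(v,z)\longmapsto\{v+z\}\cup(v+Q)\ ,
\]
with base point $(0,z_0)$. It induces a homomorphism
\[
\Z\times\pi_1(A\setminus\Delta',z_0)\longrightarrow B_n(\Sigma)
\]
that sends the generator of $\Z$ to $D=\push(\gamma_e)$. The image of the second
factor commutes with $D$ and contains $c$. Choose based loops in $A\setminus\Delta'$
that are freely homotopic to the circles $s\mapsto s+2i$ and $s\mapsto s-2i$, and
let $x_+$ and $x_-$ be their images in $B_n(\Sigma)$. In the homology of
$A\setminus\Delta'$, the difference of these two circles is, up to sign, a loop
around $\Delta'$. Therefore (P3), applied to the centralizer of $D$, gives
\begin{equation}\label{eqdiff}
\pair Dc=\pm\left(\pair D{x_+}-\pair D{x_-}\right)\ .
\end{equation}

We claim that there are conjugacies
\begin{equation}\label{eqconj}
x_+\sim x_-\qquad\text{and}\qquad Dx_+^{-1}\sim Dx_-^{-1}
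\qquad\text{in }B_n(\Sigma)\ .
\end{equation}
Let $W$ be the complement of the strip $\{|\operatorname{Im}z|\le1\}\subset A$ in the
interior of $\Sigma_0$. It is connected because $\gamma_e$ is non-separating.

The braid $x_\pm$ is freely homotopic to $s\mapsto\{s\pm2i\}\cup Q$. After a vertical
translation in $A$, this becomes
\[
s\longmapsto\{s\}\cup(Q\mp2i)\ .
\]
For both signs, the same point moves inside the strip while $k-1$ points rest in
$W$. The sets $Q-2i$ and $Q+2i$ are joined by a path of configurations in $W$, and
this path gives a free homotopy between the two loops. Hence $x_+\sim x_-$.

The braid $Dx_\pm^{-1}$ is freely homotopic to the image of $s\mapsto(s,-s\pm2i)$,
which is
\[
s\longmapsto\{\pm2i\}\cup(s+Q)\ .
\]
This time $Q$ moves inside the strip and one point rests in $W$. A path in $W$ from
$2i$ to $-2i$ gives a free homotopy. This completes the proof of \eqref{eqconj}.

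By bilinearity on the abelian subgroup generated by $D$ and $x_\pm$,
\[
2\pair D{x_\pm}=\pair DD+\pair{x_\pm}{x_\pm}-\pair{Dx_\pm^{-1}}{Dx_\pm^{-1}}\ .
\]
The right hand side is independent of the sign by \eqref{eqconj} and (P2). Now
\eqref{eqdiff} shows $\pair Dc=0$, and symmetry gives
$\psi(\gamma_e)=\pair cD=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpairing}]
We use induction on the number $k$ of strands of $T=T_\Delta$. For $k=1$, the twist
is trivial. For $k\ge2$, Lemmas~\ref{lemkey} and~\ref{lemframe} give
\[
\pair c{T_\Delta}=\psi(\rho)=0\ .
\]
The braid $T_{\Delta'}$ is a Dehn twist on $k-1$ strands, so that
$\pair{T_{\Delta'}}{T_\Delta}=0$ by the induction hypothesis and \eqref{eqnull}.
Adding the two equations and using \eqref{eqtwist} yields
$\pair{T_\Delta}{T_\Delta}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmneg}]
(i) If $G=B_n(\Sigma)$, combine Theorem~\ref{thmpairing} with
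Proposition~\ref{propcat}. In general, let $r$ be the index of $G$. An action of $G$
on a CAT(0) space $X$ induces an isometric action of $B_n(\Sigma)$ on the CAT(0)
space $X^r$, for which the projection to one of the factors is $G$-equivariant. The
projection does not increase distances. Since $t$ has translation length zero on
$X^r$, the same is true on $X$.

(ii) A representation of $G$ is a summand of the restriction of its induced
representation, so that we may assume $G=B_n(\Sigma)$. As this group is finitely
generated, we may also assume that the field $F$ is the algebraic closure of a
finitely generated field.

Suppose that an eigenvalue $\lambda$ of $t$ is not a root of unity. Then there is an
absolute value on $F$ with $|\lambda|\ne1$. Indeed, if $\lambda$ is an algebraic
integer in characteristic zero, Kronecker's theorem provides an embedding
$F\to\C$ with this property. In all other cases, $\lambda$ is not integral over the
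prime ring, and there is a non-archimedean absolute value with $|\lambda|>1$. The
pairing of Proposition~\ref{proplin} then satisfies
$\pair tt\ge(\log|\lambda|)^2>0$. This contradicts Theorem~\ref{thmpairing}.
\end{proof}

\section{Dehn twists in non-negative Euler characteristic}\label{secnonneg}

It remains to consider the surfaces for which $\hS$ is the sphere, the torus, the
projective plane or the Klein bottle. Recall that $B_2(S^2)$, $B_3(S^2)$ and
$B_2(\R P^2)$ are finite \cite{fvb,vb}.

\begin{theorem}\label{thmnonneg}
Let $\chi(\hS)\ge0$ and $n\ge2$, and suppose that $B_n(\Sigma)$ is infinite. Every
Dehn twist on two strands then lies in a finite index subgroup of $B_n(\Sigma)$
which has a homomorphism to a free group that does not kill this twist.
\end{theorem}

\begin{proof}
Number the points so that the twist is freely homotopic to a loop in which $z_1$
runs along a small circle around $z_2$. We will construct a finite cover of
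$\UConf_n(\Sigma)$ to which the twist lifts as a loop, and a map from this cover to a
punctured surface with free fundamental group that sends the loop to an essential
loop around a puncture.

For orientable $\Sigma$, we use the cover $\Conf_n(\Sigma)$ and the following maps.
\begin{itemize}
\item If $\hS$ is the torus $\C/\Lambda$, take
$z_1-z_2\in(\C/\Lambda)\setminus\{0\}$.
\item If $\hS$ is the sphere and $\partial\Sigma\ne\emptyset$, embed $\Sigma$ in
$\C$ and take $z_1-z_2\in\C\setminus\{0\}$.
\item If $\Sigma$ is the sphere, then $n\ge4$. Take the cross-ratio of
$z_1,z_2,z_3,z_4$, which lies in $\C\setminus\{0,1\}$.
\end{itemize}

For non-orientable $\Sigma$, we use the space of $n$-tuples in the orientation cover
$\widetilde\Sigma$ whose images in $\Sigma$ are distinct. We choose the base point so
that $z_1$ and $z_2$ lie in the same lift of the disk that defines the twist. If
$\hS$ is the Klein bottle, then $\widetilde\Sigma$ embeds in the torus and the first
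map applies. If $\hS$ is the projective plane and $\partial\Sigma\ne\emptyset$, then
$\widetilde\Sigma$ is planar and the second map applies. If $\Sigma$ is the
projective plane, then $n\ge3$, and we take the cross-ratio of $z_1,z_2,z_3$ and the
antipode of $z_3$.
\end{proof}

A non-trivial element of a finitely generated free group has positive translation
length on the Cayley tree. Under a Schottky embedding in $\mathrm{SL}_2(\C)$, it has
an eigenvalue of modulus greater than one. After inducing to $B_n(\Sigma)$ as in the
proof of Theorem~\ref{thmneg}, our two theorems therefore combine to give:

\begin{corollary}\label{cordichotomy}
Let $n\ge2$ and suppose that $B_n(\Sigma)$ is infinite. The following are
equivalent:
\begin{enumerate}
\item[(i)] $\chi(\hS)<0$.
\item[(ii)] All Dehn twists have translation length zero in all isometric actions of
$B_n(\Sigma)$ on CAT(0) spaces.
\item[(iii)] All Dehn twists are quasi-unipotent in all finite-dimensional complex
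representations of $B_n(\Sigma)$.
\end{enumerate}
\end{corollary}

\section{Consequences and examples}\label{secapp}

\subsection{Non-positive curvature, positive characteristic and compact groups}

Denote by $\mathcal N$ the class of groups with at least one of the following
properties:
\begin{enumerate}
\item[(a)] the group acts properly by semisimple isometries on a CAT(0) space,
\item[(b)] it is linear over a field of positive characteristic,
\item[(c)] it is isomorphic to a subgroup of a compact Lie group.
\end{enumerate}
All CAT(0) groups belong to $\mathcal N$, because proper cocompact actions are
semisimple \cite[II.6.10]{bh}. The Artin braid groups satisfy (c) by \cite{budney},
and the mapping class group of the closed orientable surface of genus two satisfies
(a) by \cite{bridson}.

\begin{lemma}\label{lemfinite}
In the situation of Theorem~\ref{thmneg}, every homomorphism from $G$ to a group in
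$\mathcal N$ sends $t$ to an element of finite order.
\end{lemma}

\begin{proof}
A semisimple isometry of translation length zero has a fixed point
\cite[II.6.8]{bh}, and point stabilizers of a proper action are finite. This deals
with (a). In the cases (b) and (c), a power of $t$ acts unipotently in a faithful
representation of the target. In positive characteristic, a unipotent matrix has
finite order, and a unipotent unitary matrix is the identity.
\end{proof}

\begin{corollary}\label{cormain}
Let $\chi(\hS)<0$ and $n\ge 2$. Then no finite index subgroup of $B_n(\Sigma)$ is
linear over a field of positive characteristic, embeds in a compact Lie group, or
acts properly by semisimple isometries on a CAT(0) space. In particular,
$B_n(\Sigma)$ is not virtually a CAT(0) group.
\end{corollary}

\begin{proof}
A Dehn twist on two strands is the square of a half twist, which is non-trivial
because it exchanges two points. Since $B_n(\Sigma)$ is torsion-free, the Dehn twist
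has infinite order. Every finite index subgroup contains a non-trivial power of it,
and Lemma~\ref{lemfinite} applies.
\end{proof}

\begin{example}
Let $\Sigma$ be the orientable surface of genus two with one boundary component.
Forgetting a point exhibits $P_2(\Sigma)$ as a semidirect product $F_5\rtimes F_4$
of free groups. This group has cohomological dimension two. It therefore contains
no fundamental group of a closed aspherical three-manifold, and in particular none
of the circle bundle groups responsible for the obstruction on closed surfaces.
Nevertheless, it is neither CAT(0) nor linear in positive characteristic.
\end{example}

\subsection{Homomorphisms out of surface braid groups}

For torsion-free targets, we obtain more than the failure of injectivity.

\begin{corollary}\label{corhom}
Let $\chi(\hS)<0$ and $n\ge2$, and let $\Gamma\in\mathcal N$ be torsion-free, for
instance an Artin braid group on any number of strands or a right-angled Artin
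group.
\begin{enumerate}
\item[(i)] Every homomorphism $P_n(\Sigma)\to\Gamma$ factors through
$\pi_1(\Sigma)^n$.
\item[(ii)] Every homomorphism $B_n(\Sigma)\to\Gamma$ has abelian image.
\end{enumerate}
\end{corollary}

\begin{proof}
The diagonals have codimension two in $\Sigma^n$. By general position, the map
$P_n(\Sigma)\to\pi_1(\Sigma)^n$ is surjective, and its kernel is normally generated
by meridians of the diagonals. These are Dehn twists on two strands, and they are
killed by Lemma~\ref{lemfinite}. This proves (i).

In (ii), all half twists are killed, because their squares are and $\Gamma$ is
torsion-free. Since $B_n(\Sigma)$ is generated by $P_n(\Sigma)$ and the half twists,
part (i) shows that the image is generated by the images of the $n$ factors of
$\pi_1(\Sigma)^n$. Conjugation by half twists permutes these factors transitively,
so that they all have the same image. As two different factors commute, this image
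is abelian.
\end{proof}

\begin{corollary}\label{corhomology}
In the situation of Theorem~\ref{thmneg}, the class of $t$ in $H_1(G;\Z)$ is torsion.
\end{corollary}

\begin{proof}
A homomorphism $G\to\R$ is an action by translations on the real line. It vanishes
on $t$ by Theorem~\ref{thmneg}~(i).
\end{proof}

\subsection{Representations in characteristic zero}

\begin{example}
In characteristic zero, quasi-unipotence cannot be improved to finite order. For an
orientable surface $\Sigma$ of positive genus with one boundary component and
$n\ge2$, the group $B_n(\Sigma)$ maps onto a discrete Heisenberg group in which the
half twist is central of infinite order \cite{bps}. The Heisenberg group has a
faithful unipotent representation, and in it the Dehn twists on two strands act
with infinite order.
\end{example}

\begin{remark}\label{remlinear}
Our method does not decide whether $B_n(\Sigma)$ is linear in characteristic zero.
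By Theorem~\ref{thmneg}, a faithful representation of $B_n(\Sigma)$ for a single
surface with $\chi(\hS)<0$ would restrict to a faithful representation of Artin's
group $B_n$ in which all Dehn twists are quasi-unipotent. The
Lawrence-Krammer-Bigelow representation with generic parameters does not have this
property.
\end{remark}

\end{document}
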